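# The decidability border for quantitative extensions of Interval Temporal Logic over infinite words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halpern and Shoham's interval temporal logic HS is decidable over infinite words under the homogeneity assumption. Bozzelli and Peron showed that bounds on the difference of two durations preserve decidability on six of Allen's relations and destroy it on the other six. We determine the border for *all* constraints on durations. For any Allen relation and any binary relation $R$ on lengths, consider HS extended with the corresponding modality constrained by $R$ and by its complement. We prove that satisfiability and model checking are decidable if and only if $R$ meets an explicit periodicity condition. Consequently, no decidable extension of this kind goes beyond the $\omega$-regular languages. The proof rests on a theorem about point-based logics: over discrete time, every set of delays that is not ultimately periodic makes the logic of event clocks $\Sigma^1_1$-hard. Finally, we show that first-order logic over infinite words with a translation-invariant predicate, of any arity, is decidable exactly when the predicate is definable in monadic second-order logic.

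## 1 Introduction

Interval temporal logics evaluate formulas on stretches of time, which makes them a natural setting for statements about durations. The reference logic of the family is HS, introduced by Halpern and Shoham [16], whose modalities are given by Allen's relations between intervals [1]. With unrestricted valuations, HS and most of its fragments are undecidable [11, 16].

The picture changes under *homogeneity*, where a proposition holds on an interval exactly when it holds at all its points. Model checking of finite Kripke structures then becomes decidable [21]. Under the trace-based semantics, which we adopt, HS is as expressive as LTL [8]. Over finite words, its fragment for prefixes and suffixes is EXPSPACE-complete [13].

It is then natural to ask how much reasoning about durations can be added. Bozzelli and Peron [9] let a modality compare with a constant the difference between the lengths of the selected and the current interval. They proved that this is decidable for the six Allen relations that express containment, and highly undecidable for each of the others. They also observed that bounds on the sum of the two lengths are decidable, and later studied parametric bounds [10].

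Borders of this kind have mostly been drawn one constraint at a time. For discrete-time metric logics [20], Alur and Henzinger showed that congruences are harmless, while addition and doubling are not [3, 4]. Propositional dynamic logic becomes undecidable with a delay ranging over the powers of two [18] or over a Fibonacci-like sequence [19]; see [5] for further references. The closest general results concern monadic second-order logic (MSO). Bès proved that weak MSO becomes undecidable with any cardinality relation that it cannot already define [6]. Bojańczyk et al. proved the analogue for MSO and languages with a neutral letter [7]. Those logics have unrestricted quantification over sets, which HS lacks. Moreover, non-regularity alone need not cause undecidability: MSO remains decidable when the *positions* that are squares, or factorials, are marked [14].

In this paper we locate the border for arbitrary constraints on durations.

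* For each of the twelve Allen relations and each relation $R$ between lengths, we characterize when HS with the modality constrained by $R$ and by its complement is decidable (Theorem 3.2). Nothing is assumed about $R$. The decidable cases are exactly those that translate into MSO.
* For each set $P\subseteq\mathbb N$ that is not ultimately periodic, LTL with event clocks tested for membership in $P$ is $\Sigma^1_1$-hard (Theorem 4.1). The same holds for metric temporal logic with the constraints $P$ and $\mathbb N\setminus P$.
* For first-order logic, the dichotomy extends to constraints on any number of durations (Theorem 6.3).

The main difficulty is that an arbitrary constraint offers no arithmetic to compute with. This is most visible for sets like the Thue–Morse set, in which every pattern recurs with bounded gaps, so that no fixed pattern can mark out a long distance. We copy a distance by a test that is reliable only if a *later* distance is long enough. An error then forces an infinite descending sequence of natural numbers.

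## 2 Preliminaries

Let $\mathbb N_+=\mathbb N\setminus\{0\}$. We identify sets with their characteristic functions and write $\oplus$ for exclusive or.

For $t,p\ge1$, a set $P\subseteq\mathbb N$ is *$(t,p)$-periodic* if $P(n)=P(n+p)$ for all $n\ge t$. It is *ultimately periodic* (u.p.) if this holds for some $(t,p)$. A family of sets is *uniformly periodic* if one pair $(t,p)$ works for all its members. Every finite family of u.p. sets is uniformly periodic.

A relation $S\subseteq\mathbb N_+^2$ has *rows* $S(k,\cdot)$ and *columns* $S(\cdot,e)$. It is *recognizable* if its rows and columns form a uniformly periodic family. Equivalently, it is a finite union of products of u.p. sets.

Two subsets of $\mathbb N_+$ *fork at $a$* if they agree below $a$ and differ at $a$. We use two pigeonhole facts.

* **(F1)** Among infinitely many distinct sets there are pairs that fork at arbitrarily large $a$.
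* **(F2)** A relation with infinitely many distinct rows has infinitely many distinct columns, since $n$ distinct columns allow at most $2^n$ distinct rows.

**Traces and Kripke structures.** A *trace* is an infinite word over $2^{AP}$, for a finite set $AP$ of propositions. *Satisfiability* asks whether a formula holds in some trace. *Model checking* asks whether it holds in the traces of all infinite paths from the initial state of a finite Kripke structure. MSO sentences over traces translate effectively into Büchi automata, so both problems are decidable for MSO [12].

### 2.1 Allen's relations and the logic HS

An interval is a set $I=[x,y]\subseteq\mathbb N$ with $x\le y$. Its length is $|I|=y-x+1$. Allen's relations are the six below and their inverses $\bar A,\bar L,\bar O,\bar B,\bar E,\bar D$.

| $X$ | $[x,y]\,\mathcal R_X\,[v,z]$ | $X$ | $[x,y]\,\mathcal R_X\,[v,z]$ |
|---|---|---|---|
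| $A$ | $y=v$ | $B$ | $x=v$ and $z<y$ |
| $L$ | $y<v$ | $E$ | $x<v$ and $z=y$ |
| $O$ | $x<v<y<z$ | $D$ | $x<v$ and $z<y$ |

HS formulas are built from $\top$ and propositions by Boolean connectives and the modalities $\langle X\rangle$, with duals $[X]$. A proposition holds at $I$ if it holds at every position of $I$. The formula $\langle X\rangle\varphi$ holds at $I$ if $\varphi$ holds at some $J$ with $I\,\mathcal R_X\,J$. A trace satisfies $\varphi$ if $[0,0]$ does. LTL translates effectively into HS [8].

We use the following abbreviations, most of them adapted from [9].

* $\mathsf{len}_k=\langle B\rangle^{k-1}\top\wedge[B]^k\neg\top$ holds at the intervals of length $k$.
* $\mathit{left}(\psi)=(\mathsf{len}_1\wedge\psi)\vee\langle B\rangle(\mathsf{len}_1\wedge\psi)$ evaluates $\psi$ at the left endpoint. The formula $\mathit{right}(\psi)$ is the same with $E$ in place of $B$.
* $\mathit{one}(q)=\langle E\rangle\mathit{left}(q)\wedge\neg\langle E\rangle(\mathit{left}(q)\wedge\langle E\rangle\mathit{left}(q))$ says that exactly one position of the interval after its left endpoint carries $q$.
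* $\mathit{Max}_q=q\wedge\neg\langle\bar B\rangle q\wedge\neg\langle\bar E\rangle q$ holds at the maximal intervals on which $q$ holds.
* $\mathsf{All}\,\psi=[A][A]\psi$ holds in a trace iff $\psi$ holds at all its intervals.

An *extension of HS* is any logic on intervals of traces that contains HS and is effectively closed under its connectives and modalities.

## 3 Interval Temporal Logic with arbitrary duration constraints

A *constraint* is any relation $R\subseteq\mathbb N_+^2$, and $R^c$ denotes its complement. The *constrained modality* $\langle X\rangle_R$ is defined by
$$I\models\langle X\rangle_R\,\varphi\iff J\models\varphi\ \text{ for some $J$ with } I\,\mathcal R_X\,J \text{ and } (|I|,|J|)\in R.$$
We write $\mathrm{HS}_X[R]$ for HS extended with $\langle X\rangle_R$ and $\langle X\rangle_{R^c}$. The comparisons of [9] also provide complements, up to a disjunction.

We call $A,L,O$ and their inverses *lateral*, and the other six relations *nested*. A nested relation connects an *inner* and an *outer* interval. Their *excess* is the outer length minus the inner length.

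Pairs of lengths that never occur in $\mathcal R_X$ affect neither modality, so we assume that $R$ contains none. For example, overlapping intervals have length at least 3, and the excess for $D$ is at least 2.

**Definition 3.1.** The *profile* of $R$ for $X$ is the relation $S\subseteq\mathbb N_+^2$ given by
$$S(k,e)=\begin{cases}R(k,e)&\text{if $X$ is lateral},\\ R(k+e,k)&\text{if } X\in\{B,E,D\},\\ R(k,k+e)&\text{if } X\in\{\bar B,\bar E,\bar D\}.\end{cases}$$
The constraint $R$ is *$X$-regular* if $S$ is recognizable.

Thus, for nested relations, $k$ is the inner length and $e$ is the excess. Our main result is the following.

**Theorem 3.2.** *For every Allen relation $X$ and every constraint $R$, the following are equivalent.*

1. *$R$ is $X$-regular.*
2. *Satisfiability of $\mathrm{HS}_X[R]$ is decidable.*
3. *Model checking of $\mathrm{HS}_X[R]$ is decidable.*

*Moreover, both problems remain decidable when any finite set of modalities with regular constraints is added to HS at once.*

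**Example 3.3.** Let $Z\subseteq\mathbb Z$ and $P\subseteq\mathbb N$ be arbitrary.

* Consider $|J|-|I|\in Z$. For a lateral relation, it is regular iff $Z+p=Z$ for some $p\ge1$. For a nested relation, it is regular iff the set of excesses it admits is u.p. When $Z$ is a half-line or a singleton, this is the border found in [9].
* For every Allen relation, each of $|I|+|J|\in P$, $|I|\in P$ and $|J|\in P$ is regular iff $P$ is u.p.
* The modality "some prefix covering at least half of the current interval" has profile $\{(k,e):e\le k\}$. It leads to undecidability although its relation is nested.

## 4 Undecidability of non-periodic clock constraints

We first consider a weak, point-based way of using a set $P\subseteq\mathbb N$, through event clocks [2,23]. At a position $t$, the *recording clock* of a proposition $q$ is the distance to the last $q$-position before $t$. The *predicting clock* is the distance to the first $q$-position after $t$.

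The logic $\mathrm{ECL}[P]$ is LTL with additional *clock atoms*, each stating that a given clock is defined and belongs to $P$. If $P$ is u.p., it translates into MSO and is decidable.

**Theorem 4.1.** *If $P$ is not ultimately periodic, then satisfiability of $\mathrm{ECL}[P]$ is $\Sigma^1_1$-hard.*

As in [4,9], we reduce from the *recurrence problem* for nondeterministic two-counter machines with increments, decrements and zero tests. It asks whether a machine $M$, started with empty counters, has an infinite computation that uses a designated transition infinitely often. This problem is $\Sigma^1_1$-hard [17].

It suffices to construct an MSO sentence in which clock atoms occur as unary predicates. Indeed, such a sentence yields a Büchi automaton, whose accepting runs can be described in LTL with fresh propositions.

**Encoding of computations.** The trace is divided into finite blocks. Block $i$ starts at a position $s_i$ that carries a transition $\delta_i$ of $M$. The block contains nine distinguished positions, not necessarily distinct, called *markers*:
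$$s_i,\qquad e_{i,c},\ e'_{i,c}\quad(c=0,1,2),\qquad u_i,\ v_i.$$
Each marker is labelled by a proposition giving its name and $i\bmod 3$. Put
$$\nu_i(c)=e_{i,c}-s_i,\qquad \nu'_i(c)=e'_{i,c}-s_i .$$
These are the values of counter $c$ before and after step $i$. Counter 0 is auxiliary and counts steps. We require the following.

* The sequence $\delta_0\delta_1\ldots$ is a path from the initial location and uses the designated transition infinitely often.
* $\nu_0(c)=0$ for all $c$, and $\nu'_i(0)=\nu_i(0)+1$ for all $i$.
* On counters 1 and 2, the instruction of $\delta_i$ is enabled at $\nu_i$ and produces $\nu'_i$.

The last two items only state that certain markers coincide or are adjacent, so all of this is expressible in MSO. What remains is the *copy requirement*
$$\nu_{i+1}(c)=\nu'_i(c)\qquad\text{for all $i$ and $c$}.$$
When it holds, we have $\nu_i(0)=i$ and $\nu'_i(c)\le i+1$.

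Let a marker $e$ and a position $t\ne e$ lie within three consecutive blocks. No other position with the label of $e$ lies between them, so $P(|t-e|)$ is the value of a clock atom at $t$. Call a first-order condition on three consecutive blocks *local* if it uses $P$ only in this way. A single MSO sentence with clock atoms can impose a local condition on all triples of consecutive blocks.

We now give local conditions that are *sound*, meaning that they imply the copy requirement, and *complete*, meaning that every recurrent computation has an encoding satisfying them. The conditions are imposed for all $i$ and $c$, and are stated in terms of
$$x=s_i,\quad y=e'_{i,c},\quad x'=s_{i+1},\quad y'=e_{i+1,c},\quad m=y-x,\quad m'=y'-x'.$$

View $P$ as an infinite binary word. A finite word is *recurrent* if it occurs in $P$ infinitely often. There are two cases.

**Case 1: some recurrent word occurs with unbounded gaps.** Let $Q$ be the set of positions of $P$ at which an occurrence of this word ends. For $z<z'$, the condition $z'-z\in Q$ is local whenever $z$ or $z'$ is a marker. We impose:

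* **(C1)** $x'-x\in Q$ and $y'-y\in Q$.
* **(C2)** $y'-z\notin Q$ for all $x\le z<y$, and $z-x\notin Q$ for all $x'<z\le y'$.

*Soundness.* If $m'<m$, then $z=x+m'$ gives $y'-z=x'-x\in Q$. If $m<m'$, then $z=y'-m$ gives $z-x=y'-y\in Q$. Both contradict (C2).

*Completeness.* The set $Q$ is infinite and has unbounded gaps. Hence there is $d_i\in Q$ with $d_i>i+1$ and $Q\cap[d_i+1,d_i+i+1]=\emptyset$. Give block $i$ length $d_i$. Since $m=m'\le i+1$, both conditions hold.

**Case 2: every recurrent word occurs with bounded gaps.** Write $u=u_{i+1}$ and $v=v_{i+1}$, and for $z<u$ let
$$F(z)=P(u-z)\oplus P(v-z).$$
We require $y'<u<v$ and impose:

* **(C3)** $x$ is the only position of $[x,y]$ where $F=1$, and $x'$ is the only such position of $[x',y']$.
* **(C4)** $P(t-y)=P(t-y')$ for all $t$ with $u\le t\le e_{i+2,0}$.

Condition (C3) uses predicting clocks, and (C4) uses recording clocks.

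*Soundness.* Let $h=\min(m,m')$, and suppose that $h\le\nu_{i+2}(0)$. Since $u,v<s_{i+2}$, condition (C4) applies to $t=u+h$ and to $t=v+h$. It gives $F(y-h)=F(y'-h)$. By the choice of $h$, we have $y-h=x$ or $y'-h=x'$. By (C3), both equalities then hold, so $m=m'$. We have shown that
$$m\ne m'\ \Longrightarrow\ \nu_{i+2}(0)<\min(m,m').\tag{1}$$

Suppose the copy requirement fails for counter 0 at step $i$. By (1),
$$\nu_{i+2}(0)<\nu_{i+1}(0)<\nu'_{i+1}(0),$$
so it also fails at step $i+1$. Repeating the argument gives $\nu_{i+1}(0)>\nu_{i+2}(0)>\nu_{i+3}(0)>\cdots$, which is impossible. Hence counter 0 is always copied correctly, and $\nu_i(0)=i$.

For $c\in\{1,2\}$, argue by induction on $i$. If all earlier copies are correct, then $m\le i+1<\nu_{i+2}(0)$, and (1) gives $m=m'$.

*Completeness.* For every $i$ there is a word $\alpha_i$ of length $i+1$ such that both $\alpha_i0$ and $\alpha_i1$ are recurrent. Otherwise, from some position on, any $i+1$ consecutive letters of $P$ would determine the next one, and $P$ would be u.p. This is the classical argument of Morse and Hedlund [22].

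By the case assumption, there is $g_i$ such that any $g_i$ consecutive letters of $P$ contain both $\alpha_i0$ and $\alpha_i1$. Let $\ell_i=g_i+i+2$, and choose further constants as follows.

* Let $N_0=2$. Let $N_{i+1}>\ell_i$ be so large that every factor of length $2\ell_i+1$ centred at a position $\ge N_{i+1}$ is recurrent.
* Let $G_i$ be such that any $G_i$ consecutive letters contain all recurrent words of length $2\ell_i+1$.

We claim that there are numbers $d_i\in[N_i,N_i+G_i]$ such that, for all $i$,
$$P(d_i+d_{i+1}+h)=P(d_{i+1}+h)\qquad\text{whenever } |h|\le\ell_i.\tag{2}$$
Given any $d_{i+1}\ge N_{i+1}$, the factor on the right is recurrent, so some $d_i$ in the required range satisfies (2). Working downwards, we obtain arbitrarily long finite sequences $d_0,\dots,d_n$ satisfying (2) for $i<n$. The ranges are finite, so König's lemma proves the claim.

Give block $i$ length $d_i$, which exceeds $i+1$, and place the counter markers according to the computation. In the part of $P$ with positions in $[d_{i+1}-g_i,\,d_{i+1}-1]$, choose occurrences of $\alpha_i0$ and $\alpha_i1$. Let $o<o'$ be their end positions, and set $u=s_{i+1}+o$ and $v=s_{i+1}+o'$. These markers lie in block $i+1$, after $y'$. The markers $u_0,v_0$ are arbitrary.

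For $0\le h\le i+1$, the value $F(x'+h)=P(o-h)\oplus P(o'-h)$ is 1 exactly when $h=0$. By (2), $F(x+h)=F(x'+h)$ for these $h$. This gives (C3).

For $t$ in the range of (C4), the number $t-y'$ is within $\ell_i$ of $d_{i+1}$, and $t-y=(t-y')+d_i$. So (C4) also follows from (2). This concludes the proof of Theorem 4.1. ∎

The metric until $\varphi\,\mathsf U_P\,\psi$ holds at $t$ if there is $t'>t$ with $t'-t\in P$ such that $\psi$ holds at $t'$ and $\varphi$ holds strictly between $t$ and $t'$.

**Corollary 4.2.** *Satisfiability of LTL with $\mathsf U_P$ and $\mathsf U_{\mathbb N\setminus P}$ is decidable if $P$ is u.p., and $\Sigma^1_1$-hard otherwise.*

*Proof.* For u.p. $P$, the logic translates into MSO. For the lower bound we simulate $\mathrm{ECL}[P]$. The predicting atom of $q$ is $(\neg q)\,\mathsf U_P\,q$. Replace the recording atom by a fresh proposition $f$. Require that $f$ be false at positions with no earlier $q$, and that every $q$-position satisfy
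$$\neg\big((\neg q)\,\mathsf U_P\,\neg f\big)\wedge\neg\big((\neg q)\,\mathsf U_{\mathbb N\setminus P}\,f\big).$$
These requirements hold exactly when $f$ agrees with the atom everywhere. ∎

## 5 Undecidability of non-regular extensions of HS

In this section we prove the negative part of Theorem 3.2.

**Theorem 5.1.** *If $R$ is not $X$-regular, then satisfiability of $\mathrm{HS}_X[R]$ is undecidable.*

Let $S$ be the profile. If its rows are uniformly periodic, then it has only finitely many distinct columns. If these were all u.p., then $S$ would be recognizable. So one of the following holds.

* **(I)** Some row of $S$ is not u.p.
* **(II)** The rows are uniformly periodic, and some column is not u.p.
* **(III)** Every row is u.p., but the rows are not uniformly periodic.

In cases (I) and (II) we reduce from Theorem 4.1 and obtain $\Sigma^1_1$-hardness. In case (III) we encode finite grids.

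### 5.1 Profiles of type (I) and (II)

Fresh propositions can give each position its residue modulo a fixed integer, and their correctness is an LTL property. In this subsection we assume that traces carry such a numbering, for a suitable modulus. For each of the finitely many u.p. sets $U$ used below, there is then an HS formula $\mathsf{len}_U$ saying that the current length belongs to $U$.

Call an interval *$\kappa$-large* if its left endpoint and its length are both at least $\kappa$. An extension of HS *enforces* a set $P$ if the following holds for some $\kappa$. Given an HS formula $\psi$ and $b\in\{0,1\}$, one can construct a formula $\Phi_b(\psi)$ that holds in a trace iff
$$P(|K|)=b\quad\text{for every $\kappa$-large interval $K$ satisfying }\psi.$$
Being $\kappa$-large is definable in HS, so we may assume that $\psi$ implies it.

A formula $\pi$ *defines* $P$ if, for some $\kappa$, it holds at a $\kappa$-large interval $K$ exactly when $|K|\in P$. In that case $P$ is enforced by $\Phi_1(\psi)=\mathsf{All}(\psi\to\pi)$ and $\Phi_0(\psi)=\mathsf{All}(\psi\to\neg\pi)$.

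**Lemma 5.2.** *If an extension of HS enforces a set $P$ that is not u.p., then its satisfiability problem is $\Sigma^1_1$-hard.*

*Proof.* We reduce from $\mathrm{ECL}[P']$, where $P'=\{d:d+1\in P\}$. Evaluate the given formula at position $\kappa$, and require its propositions to be false before $\kappa$. This preserves satisfiability. Replace each clock atom by a fresh proposition, and translate the resulting LTL formula into HS.

It remains to force each new proposition $f$ to agree with its atom at all positions $t\ge\kappa$. That $f$ is false wherever the clock is undefined is an LTL property. Where the clock of $q$ is defined, it measures the interval between $t$ and the nearest $q$-position in the appropriate direction. This interval has left endpoint at least $\kappa$.

Let $\psi_b$ be an HS formula selecting those measured intervals for which $f$ has value $b$ at $t$. We need $P(|K|)=b$ for all $K$ satisfying $\psi_b$. For $|K|\ge\kappa$, this is $\Phi_b(\psi)$. The finitely many smaller lengths are handled with the formulas $\mathsf{len}_k$. ∎

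**Lemma 5.3.** *In cases (I) and (II), $\mathrm{HS}_X[R]$ enforces a set that is not u.p.*

*Proof.* Throughout, $\kappa$ is sufficiently large compared with the constants chosen. A row or column that is not u.p. is non-empty, so its index is a length or an excess that does occur in $\mathcal R_X$.

*Case (I).* Suppose that row $k$ is not u.p. If $X\in\{B,E,D\}$, then $\langle X\rangle_R\,\mathsf{len}_k$ defines $R(\cdot,k)$, which is a shift of that row.

For the other relations let $P=R(k,\cdot)$, which is the row or a shift of it. For every $\kappa$-large $K$ there is an interval $I$ of length $k$ with $I\,\mathcal R_X\,K$. Hence $P$ is enforced by
$$\Phi_0(\psi)=\mathsf{All}(\mathsf{len}_k\to\neg\langle X\rangle_R\psi),\qquad \Phi_1(\psi)=\mathsf{All}(\mathsf{len}_k\to\neg\langle X\rangle_{R^c}\psi).$$

*Case (II), $X$ lateral.* If column $e$ is not u.p., it is defined by $\langle X\rangle_R\,\mathsf{len}_e$.

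*Case (II), $X$ nested.* Here the argument of the modality cannot fix the excess, so we isolate a column by congruences. For u.p. sets $U,V$ we have
$$\langle X\rangle_{R\cap(U\times V)}\,\varphi\ \equiv\ \mathsf{len}_U\wedge\langle X\rangle_R(\mathsf{len}_V\wedge\varphi),$$
and likewise for $R^c$. Unions of constraints correspond to disjunctions. Therefore every constraint $(R\cap C_1)\cup(R^c\cap C_2)$, with $C_1,C_2$ recognizable, gives a definable modality. Congruence conditions on the excess and u.p. conditions on the inner length are recognizable relations in $(|I|,|J|)$.

Let all rows be $(t,p)$-periodic, with $t\ge2$. There are two subcases.

(a) *Some column $P=S(\cdot,e)$ with $e\ge t$ is not u.p.* Let $p'>e$ be a multiple of $p$, and let $C$ say that the excess is congruent to $e$ modulo $p'$. Every such excess is at least $e$. Hence, on $X$-related pairs satisfying $C$, the constraint $R$ holds iff the inner length is in $P$. Moreover, every $\kappa$-large interval is the inner interval of such a pair.

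If $X\in\{\bar B,\bar E,\bar D\}$, then $\langle X\rangle_{R\cap C}\top$ defines $P$. If $X\in\{B,E,D\}$, then $P$ is enforced by
$$\Phi_0(\psi)=\mathsf{All}\,\neg\langle X\rangle_{R\cap C}\psi,\qquad\Phi_1(\psi)=\mathsf{All}\,\neg\langle X\rangle_{R^c\cap C}\psi.$$

(b) *All columns with index at least $t$ are u.p., and some column $e<t$ is not.* Let $p'\ge t$ be a multiple of $p$. The set $U=S(\cdot,e+p')$ is u.p., so $P=S(\cdot,e)\oplus U$ is not.

Let $R'$ say that the excess is congruent to $e$ modulo $p'$, and that the value of $R$ differs from the value of $U$ at the inner length. The modality $\langle X\rangle_{R'}$ is definable. All columns $e+p',e+2p',\ldots$ equal $U$. So an $X$-related pair satisfies $R'$ iff its excess is exactly $e$ and its inner length is in $P$. Thus $\langle X\rangle_{R'}\top$ defines $P$ if $X\in\{\bar B,\bar E,\bar D\}$, and $P+e$ if $X\in\{B,E,D\}$. ∎

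### 5.2 Profiles of type (III)

A *ladder* for a formula $\lambda$ consists of a trace and positions $v_{r,i}$, for $0\le r\le m$ and $1\le i\le n$. The positions increase in the lexicographic order of $(r,i)$, and for all $r<m$,
$$[v_{r,i},v_{r+1,i}]\models\lambda,\qquad [v_{r,i},v_{r+1,j}]\not\models\lambda\quad\text{if } j<i.$$
The positions with first index $r$ form *level* $r$. We say that $\lambda$ *has ladders* if a ladder exists for all $m,n\ge1$.

Tiling reductions are the usual route to undecidability in interval logics [11]. In the one below, taking minimal intervals makes the grid correct regardless of what $\lambda$ means.

**Lemma 5.4.** *If a formula $\lambda$ of an extension of HS has ladders, then satisfiability of the extension is undecidable.*

*Proof.* It is undecidable whether a finite set of Wang tiles can tile some finite rectangle with a white border (see [15]). Such rectangles can be stacked, so we may require height at least two.

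Using fresh propositions, label finitely many positions, called *cells*, with one tile each. Divide the cells into at least two consecutive levels, and label the first cell of each level with $\mathit{new}$. An LTL formula describes this format, the horizontal matching of consecutive cells in a level, and the border colours. Put
$$\begin{aligned}\mathit{link}&=\mathit{left}(\mathit{cell})\wedge\mathit{right}(\mathit{cell})\wedge\mathit{one}(\mathit{new})\wedge\lambda,\\ \mathit{rung}&=\mathit{link}\wedge\neg\langle B\rangle\mathit{link}\wedge\neg\langle E\rangle\mathit{link}\wedge\neg\langle D\rangle\mathit{link}.\end{aligned}$$
Links join cells of consecutive levels, and rungs are the links that are minimal under inclusion. Using $\mathsf{All}$, $\langle A\rangle$ and $\langle\bar A\rangle$, we require that:

* every cell outside the last level starts a rung;
* every cell outside the first level ends a rung;
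* the tiles at the two ends of each rung match vertically.

No rung properly contains another. Hence, in any model, the rungs between two consecutive levels form an order-preserving bijection, and the model describes a tiled rectangle.

Conversely, write a tiling on a ladder of the same dimensions. Every link has the form $[v_{r,i},v_{r+1,j}]$ with $j\ge i$, and all such intervals with $j=i$ are links. So the rungs are exactly those with $j=i$, and all requirements hold. ∎

**Lemma 5.5.** *In case (III), some formula of $\mathrm{HS}_X[R]$ has ladders.*

*Proof.* The profile has infinitely many distinct rows, since finitely many u.p. sets are uniformly periodic. By (F2), it also has infinitely many distinct columns. So (F1) applies to both.

To *mark* an interval with $q$ is to make $q$ true at all its positions. Intervals marked with the same proposition will be disjoint and non-adjacent, so that $\mathit{Max}_q$ holds exactly at them.

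Reversing time exchanges
$$A\leftrightarrow\bar A,\quad L\leftrightarrow\bar L,\quad O\leftrightarrow\bar O,\quad E\leftrightarrow B,\quad \bar B\leftrightarrow\bar E,$$
and preserves lengths, profiles and the ladder conditions. In each construction below, only finitely many positions are labelled. The constrained modalities select only intervals whose endpoints are labelled or are endpoints of the current interval. Reflecting a sufficiently long prefix therefore gives a ladder for the mirror image of $\lambda$. So it suffices to treat $A,O,L,\bar D,E,D,\bar B$.

Fix $m$ and $n$. A position is *used* if it has been labelled or chosen earlier in the construction.

**The relations $A$ and $O$.** Let
$$\lambda=\langle X\rangle_R\mathit{Max}_q\oplus\langle X\rangle_R\mathit{Max}_{q'}.$$
Take $\{1,\dots,n\}$ as level 0, and process the points $x=v_{r,i}$ with $r<m$ in increasing order. Choose columns $b,b'\ge3$ that fork at some $a$ so large that $y=x+a-1$ exceeds every used position by at least 3. Set $v_{r+1,i}=y$. Mark an interval of length $b$ with $q$ and one of length $b'$ with $q'$. Both start at $y$ if $X=A$, and at $y-1$ if $X=O$.

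For $x'$ in level $r$, the interval $I=[x',y]$ is $X$-related to these two marked intervals and to no other. So $\lambda$ holds at $I$ iff $R(|I|,b)\ne R(|I|,b')$. This is true for $x'=x$, where $|I|=a$, and false for $x'>x$, where $|I|<a$.

**The relation $L$.** Use the same $\lambda$, and one pair of columns $b,b'$ forking at some $a>n$. Set $v_{r,i}=i+r(a-1)$. After the last point, mark an interval of length $b$ with $q$ and one of length $b'$ with $q'$. Between ladder points, $\lambda$ is true at length $a$ and false at all smaller lengths.

**The relation $\bar D$.** Let
$$\lambda=\langle\bar D\rangle_R(\mathit{Max}_{q_0}\vee\mathit{Max}_{q_1})\oplus\langle\bar D\rangle_R(\mathit{Max}_{q'_0}\vee\mathit{Max}_{q'_1}).$$
Level $r$ consists of $n$ consecutive positions starting at $s_r$, with $s_0=1$.

To construct level $r+1$, let $H$ exceed every used position by at least 3. Let rows $1,\dots,H$ of $S$ be $(t,p)$-periodic, with $t\ge n+2$. By non-uniformity, there are $k$ and $e\ge t$ with $S(k,e)\ne S(k,e+p)$. Put $b=k+e$, and let $a\le k$ be least with $R(a,b)\ne R(a,b+p)$. Since $b-a\ge t$, we have $a>H$.

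Set $s_{r+1}=s_r+a-1$. Mark the intervals of lengths $b$ and $b+p$ that start at $s_r-1$, using $q_{r\bmod2}$ and $q'_{r\bmod2}$ respectively. As $b\ge a+n+2$, both contain levels $r$ and $r+1$ in their interior.

Marks from earlier steps end at or before $s_{r+1}-3$. Marks from later steps start at or after $s_{r+1}-1$, hence after level $r$. So marks with the same proposition are separated, and no other marked interval contains points of both levels. On intervals from level $r$ to level $r+1$, the formula $\lambda$ is therefore true at length $a$ and false at smaller lengths.

**Thinning.** The remaining constructions add levels one at a time. Before adding a level, we colour the pairs from the current last level $x_1<\dots<x_N$ with two colours, and keep a monochromatic subset. We discard the corresponding points of the earlier levels too, leaving their labelling unchanged. What remains is still a ladder. By the finite Ramsey theorem, a sufficiently large level 0 leaves $n$ points per level after $m$ steps.

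**The relations $E$ and $D$.** Let
$$\lambda=\langle X\rangle_R\mathit{Max}_q\oplus\mathit{right}(q').$$
Put $h=x_N-x_1$. By (F1) and the pigeonhole principle, there is $\zeta:\{1,\dots,h\}\to\{0,1\}$ with the following property. For arbitrarily large $a$, two rows fork at $a$ and take the value $\zeta(d)$ at $a-d$, for $1\le d\le h$.

Colour $i<j$ by $\zeta(x_j-x_i)$, and keep a monochromatic subset, of colour $c$ say. Of two rows that fork at $a$, one has value $1-c$ there. Thus, for arbitrarily large $a$, there is $k$ such that
$$S(k,a)=1-c,\qquad S(k,a-(x'-x))=c\quad\text{for all kept } x<x'.\tag{3}$$

For $X=E$, process the kept points $x$ in increasing order. Choose $(a,k)$ as in (3), with $x+a$ exceeding every used position by at least 2. The successor of $x$ in the new level is $y=x+a+k-1$, and we mark $[x+a,y]$ with $q$.

For $X=D$, choose one pair $(a,k)$ as in (3) with $a>h+1$. The successor of each kept $x$ is $y=x+a+k-1$. Mark $[x_N+1,x_N+k]$ with $q$; this interval lies strictly between the two levels.

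In both cases, label the new points with $q'$ iff $c=1$. For kept $x'\ge x$, the interval $[x',y]$ is $X$-related to exactly one marked interval. That interval has length $k$, and the excess is $a-(x'-x)$. By (3), $\lambda$ holds at $[x',y]$ iff $x'=x$.

**The relation $\bar B$.** This modality cannot be restricted to the marks intended for the current right endpoint, since it also sees the later ones. We arrange for their effects to cancel. Let $\mu=\mathit{right}(q)\wedge\mathit{one}(\#)$ and $\mu'=\mathit{right}(q')\wedge\mathit{one}(\#)$, and put
$$\lambda=\big(\langle\bar B\rangle_R\,\mu\oplus\langle\bar B\rangle_R\,\mu'\big)\vee\big(\langle\bar B\rangle_{R^c}\,\mu\oplus\langle\bar B\rangle_{R^c}\,\mu'\big).$$

To add a level, first put $\#$ at a position beyond all used ones. Then, for $i=1,\dots,N$, proceed as follows.

1. Let $H$ exceed all used positions, and let rows $1,\dots,H$ be $(t,p)$-periodic.
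2. By non-uniformity, choose $e\ge t$ such that columns $e$ and $e+p$ differ. They fork at some $a>H$.
3. Set $y_i=x_i+a-1$, $z_i=y_i+e$ and $z'_i=z_i+p$.

For $I=[x_h,y_j]$ and $i\ge j$, define
$$\sigma_i(I)=S(|I|,z_i-y_j),\qquad\sigma'_i(I)=S(|I|,z'_i-y_j).$$
These are the values of $R$ on $I$ and its extensions to $z_i$ and to $z'_i$.

If $i>j$, then $\sigma_i(I)=\sigma'_i(I)$, because $|I|\le H$ and $z_i-y_j\ge t$ for the parameters of round $i$. By the choice of the fork in round $j$, the values $\sigma_j(I)$ and $\sigma'_j(I)$ are equal if $h>j$ and different if $h=j$.

Colour $j<i$ by $\sigma_i([x_j,y_j])$, and keep a monochromatic set $W$ of indices. The new level is $\{y_i:i\in W\}$. For $i\in W$, label $z_i$ with $q$ and $z'_i$ with $q'$.

Let $h,j\in W$ and $I=[x_h,y_j]$. Labels from earlier rounds and levels lie before $y_j$. Labels from later levels lie beyond a second $\#$. Hence $\lambda$ holds at $I$ iff
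$$\{\sigma_i(I):i\in W,\ i\ge j\}\ \ne\ \{\sigma'_i(I):i\in W,\ i\ge j\}.$$
If $h>j$, the two sets are equal. If $h=j$, they are $\{0\}\cup G$ and $\{1\}\cup G$ in some order, where $G$ has at most one element because $W$ is monochromatic. So they differ, as required. ∎

Theorem 5.1 follows from Lemmas 5.2–5.5.

## 6 Decidable extensions and constraints of higher arity

We now prove the positive part of Theorem 3.2, and then turn to first-order logic.

**Proposition 6.1.** *Fix finitely many modalities $\langle X_i\rangle_{R_i}$, where each $R_i$ is $X_i$-regular. Then HS extended with all $\langle X_i\rangle_{R_i}$ and $\langle X_i\rangle_{R_i^c}$ translates effectively into MSO.*

*Proof.* For a u.p. set $U$, MSO can express that a finite set of positions has its cardinality in $U$. Lengths are such cardinalities. So is the excess, which counts the positions of the outer interval outside the inner one. A recognizable profile is a finite union of products of u.p. sets. Hence the condition "$I\,\mathcal R_{X_i}J$ and $(|I|,|J|)\in R_i$" is MSO-definable from the four endpoints, and so is its counterpart for $R_i^c$. By structural induction, every formula translates into an MSO formula whose two free variables are the endpoints of the current interval. ∎

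*Proof of Theorem 3.2.* Proposition 6.1 and Büchi's theorem show that (1) implies (2) and (3), and they give the final statement. Theorem 5.1 shows that (2) implies (1).

Finally, (3) implies (2). Consider the Kripke structure with one state for each letter of $2^{AP}$ and all possible transitions. A formula $\varphi$ is satisfiable iff this structure violates $\neg\varphi$ for some choice of the initial state. ∎

Since each formula uses finitely many modalities, we obtain a maximality result.

**Corollary 6.2.** *Extend HS with any set of constrained modalities closed under complementing the constraint. If satisfiability is decidable, then every formula defines an $\omega$-regular language.*

**Constraints on several durations.** A relation $\rho\subseteq\mathbb N^k$ is *translation invariant* if $\rho(x_1,\dots,x_k)=\rho(x_1+1,\dots,x_k+1)$ for all arguments. These are exactly the relations that depend only on the order of their arguments and on the distances between them. Let $\mathrm{FO}[\rho]$ be first-order logic over traces with $<$ and $\rho$.

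**Theorem 6.3.** *Let $\rho$ be translation invariant. Then satisfiability of $\mathrm{FO}[\rho]$ is decidable iff $\rho$ is MSO-definable in $(\mathbb N,<)$.*

*Proof.* Definability implies decidability by Büchi's theorem. For the converse, note that the $\mathrm{FO}[\rho]$ formulas with two free variables form an extension of HS, so Lemmas 5.2 and 5.4 apply.

Fix an order type of the arguments, and let $z_0<\dots<z_h$ be their distinct values. On this order type, $\rho$ has the form $S(z_1-z_0,\dots,z_h-z_{h-1})$ for some $S\subseteq\mathbb N_+^h$. A *$j$-line* of $S$ is a set obtained by fixing all coordinates except the $j$-th.

If the $j$-lines are uniformly periodic for every $j$, then $S$ is a finite union of products of u.p. sets. If this holds for every order type, then $\rho$ is MSO-definable. Otherwise, fix an order type where it fails, and the least $j$ for which it fails.

Suppose first that some $j$-line $P$ is not u.p. Put $z_{j-1}=x$ and $z_j=y$, and give the other gaps their fixed values. This expresses $y-x\in P$ for all sufficiently large $x$, so Lemma 5.2 applies.

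Otherwise, there are infinitely many distinct $j$-lines. By minimality of $j$, the first $j-1$ coordinates can be reduced below a constant without changing the line. Hence infinitely many distinct $j$-lines share the same first $j-1$ coordinates, which we fix. The positions $z_0,\dots,z_{j-1}$ are now at constant distances from $x=z_{j-1}$.

We can attach one of these lines to a position $y=z_j$ by labelling $z_{j+1},\dots,z_h$ with propositions $q_{j+1},\dots,q_h$. The position $z_l$ is recovered as the first $q_l$-position after $y$. Attach a second line in the same way with primed propositions. Let $\lambda(x,y)$ say that $\rho$ takes different values on the two resulting tuples.

Now repeat the construction for $A$ in Lemma 5.5, with level 0 far enough from the origin. For each point $x$, choose two of the lines that fork at some $a$ so large that $y=x+a$ lies beyond all used positions, and attach them to $y$. Then $\lambda(x,y)$ holds, and $\lambda(x',y)$ fails for $x<x'<y$. Thus $\lambda$ has ladders, and Lemma 5.4 applies. ∎

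Translation invariance cannot be omitted, as the decidable unary predicates of [14] show.

## 7 Conclusion

We have classified the duration constraints that can be added, together with their complements, to the modalities of HS over traces. Decidability holds exactly for the constraints with a recognizable profile. These combine thresholds and congruences on the two lengths for lateral relations, and on the inner length and the excess for nested ones. Ultimate periodicity is also the exact border for discrete-time event clocks and for the metric until.

Three questions remain open. The classification does not cover a constraint supplied without its complement. For profiles of type (III), we prove undecidability but do not determine when satisfiability is $\Sigma^1_1$-hard. Finally, the proof of Theorem 4.1 uses clocks in both directions, and we do not know whether recording clocks alone always lead to undecidability.
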